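\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\title{Spaces of distributions which are nuclear differential algebras: construction, classification and the exact growth threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the space of tempered distributions, with its usual topology and derivatives, is itself a commutative, associative and unital differential algebra with jointly continuous multiplication. The product depends on a length $\epsilon$. It makes every Sobolev space $H^s$, $s\in\R$, a Banach algebra, it creates no new wave front set, and it differs from Colombeau's product by $O(\epsilon^q)$ in $\cS'$ for every $q$. We then find the exact limit of this phenomenon. The distributions of growth $e^{M(k|x|)}$, with $M$ convex, carry a nonzero separately continuous associative product obeying the Leibniz rule if and only if $M(r)=o(r\log r)$. All these products are described, and all are commutative. For connected $\Omega$ the space $\cD'(\Omega)$ carries none. Unlike the impossibility theorem of Schwartz, this one assumes no compatibility with the pointwise product. Finally we solve quasilinear evolution equations, written with the new product, for data of arbitrary Sobolev order.
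\end{abstract}

\textbf{1. Introduction.} Let $E$ be a locally convex space of distributions which is stable under the partial derivatives. We call \emph{Leibniz product} on $E$ a bilinear map $\circ:E\times E\to E$ which is not identically zero, is separately continuous and associative, and satisfies
$$\partial_j(u\circ v)=(\partial_ju)\circ v+u\circ(\partial_jv),\qquad 1\le j\le n.$$
We construct commutative Leibniz products $\circ_\epsilon$ with unit $1$ on the whole of $\cS'(\R^n)$, and we show that they reproduce Colombeau's multiplication to infinite order in $\epsilon$. Since $\cS'$ is the strong dual of a nuclear Fr\'echet space (a DFN space), compactness, nuclearity, derivation and multiplication coexist without any enlargement of the space of distributions. For the Gelfand--Shilov spaces $\cK_M'$, whose elements have growth $e^{kM(k|x|)}$ for some $k$, with $M$ convex or concave, our main result is
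$$\cK_M'\ \text{has a Leibniz product}\quad\Longleftrightarrow\quad M(r)=o(r\log r).$$
Thus distributions of polynomial or exponential growth can be multiplied in this sense. Those of growth $|x|^{k|x|}$ or $e^{k|x|^p}$, $p>1$, cannot, and neither can arbitrary distributions.

Schwartz \cite{Sch} showed that an associative differential algebra with unit $1$ which contains the distributions cannot preserve the product of continuous functions. Two kinds of theories followed. In the first, products remain distributions but only certain pairs are multiplied, see \cite{Ober}. An associative example is the noncommutative algebra of derivatives of piecewise smooth functions on the line \cite{Fuchs,DJP}. In the second, all pairs are multiplied but the result lies in a larger algebra, such as Colombeau's algebra $\mathcal G$ \cite{Col,GKOS}, whose natural topology is not a vector space topology. Our starting point is the paper of Aragona, Colombeau and Juriaans \cite{ACJ}. In order to recover the functional analysis of distribution theory they embed the space $\mathcal E'$ of compactly supported distributions continuously into a DFN subalgebra of $\mathcal G$. Their embedding is nonlocal, and it preserves products of smooth functions only asymptotically. We make the same two concessions and find that the larger algebra is no longer needed. One difference should be kept in mind: the small parameter is an element of their algebra, while we have one algebra structure for each value of it.

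Our products have the form $u\circ v=W^{-1}(Wu\cdot Wv)$, where $W$ is a convolution operator. This form is known. It appears among the translation invariant star products of field theory \cite{GLV,AS,LV}, where it is used formally or on band limited functions \cite{Var}. For Gaussian $W$ it is the Wick product of white noise analysis \cite{KLS}, which does not give a continuous product on $\cS'$. On the circle there is an elementary model of what we want. By K\"othe's description of boundary values \cite{Ko}, the Poisson kernel, which is also the mollifier of \cite{ACJ}, maps the periodic distributions onto the holomorphic functions of polynomial growth in an annulus, and these form an algebra. We use instead an operator $W$ whose symbol behaves like $\exp(-\frac12\log^2|\xi|)$, given by a formula of L\'evy--Khintchine type. The threshold $r\log r$ has a counterpart in probability: a non-Gaussian infinitely divisible law cannot have tails smaller than $e^{-kr\log r}$ for all $k$ \cite{Rue,Horn,Ste}. No positivity is available here and we do not use that theorem. To our knowledge neither the algebra structure on $\cS'$ nor the growth criterion has been obtained before.

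The symbol of the product is constructed in section 2 and the algebra $\cS'$ in section 3. It is compared with Colombeau's algebra in section 4 and extended to faster growth in section 5. Section 6 classifies the Leibniz products and section 7 completes the proof of the criterion. Nonlinear equations are treated in section 8.

\bigskip
\textbf{2. Construction of a symbol.} We write $\br{\xi}=(1+|\xi|^2)^{1/2}$ and $\ell(\xi)=\log(e+|\xi|)$. For $a\in\C^n$ we set $e_a(x)=e^{ia\cdot x}$, and $\hat\varphi(a)=\br{e_{-a},\varphi}$. The letter $C$ denotes constants which may change from line to line. All duals carry the strong topology.

A \emph{weight} is a continuous nondecreasing function $M:[0,\infty)\to[0,\infty)$, either convex or concave, with $M(0)=0$ and $\liminf_{r\to\infty}M(r)/\log r>0$. The space $\cK_M=\cK_M(\R^n)$ consists of the smooth functions for which all the norms
$$p_k(\varphi)=\sup_{x\in\R^n,\ |\alpha|\le k}e^{kM(k|x|)}|\partial^\alpha\varphi(x)|,\qquad k=1,2,\dots$$
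are finite. It is a nuclear Fr\'echet space \cite[Ch.~I]{GV}, so $\cK_M'$ is a DFN space. The weight $\log(1+r)$ gives $\cS'$, and the weight $r$ gives the distributions of exponential growth.

\textit{Two classical facts.} A separately continuous bilinear map between strong duals of reflexive Fr\'echet spaces is jointly continuous \cite[Theorem 41.1]{Tre}. Next, the exponentials $e_\xi$, $\xi\in\R^n$, span a dense subspace of $\cK_M'$ and of $\cD'(\Omega)$. Indeed these spaces are reflexive, and a test function whose Fourier transform vanishes is zero. Hence an identity between separately continuous multilinear maps holds as soon as it holds on exponentials.

Fix a real radial function $\rho\in\cS$ with $\int\rho=1$, and set
\begin{equation}\label{g}
g(\xi)=\int_0^1\big(1-\hat\rho(t\xi)\big)\log\frac1t\,\frac{dt}t,\qquad w=e^{-g},\qquad c(\xi,\eta)=e^{g(\xi+\eta)-g(\xi)-g(\eta)}.
\end{equation}
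The function $g$ is smooth, real and radial, and $g(0)=0$.

\textbf{Lemma 1.} \textit{i) There is $\kappa\in\R$ such that $g=\frac12\ell^2+\kappa\ell+O(1)$.}

\textit{ii) $|\partial^\alpha g(\xi)|\le C_\alpha\,\ell(\xi)\br\xi^{-|\alpha|}$ for $\alpha\ne0$. In particular $w\in\cS$.}

\textit{iii) For every multi-index $\gamma$ and every $N$ one has}
\begin{align}
|\partial^\gamma c(\xi,\eta)|&\le C_{\gamma,N}\min(\br\xi,\br\eta)^{-N},\label{min}\\
|\partial^\gamma c(\xi,\eta)|&\le C_{\gamma,N}\br{\xi+\eta}^N\br\xi^{-N}\br\eta^{-N}.\label{real}
\end{align}

\textit{iv) If $\rho$ is supported in the unit ball, then $g$ is entire and $|g(\xi+i\sigma)-g(\xi)|\le Ce^{|\sigma|}$ for $\xi,\sigma\in\R^n$.}

\textit{proof.} i) Write $\hat\rho(\xi)=f(|\xi|)$. For $r=|\xi|\ge1$,
$$g(\xi)=\int_0^1(1-f(s))\log\frac rs\,\frac{ds}s+\frac12\log^2r-\int_1^rf(s)\log\frac rs\,\frac{ds}s .$$
Since $f(0)=1$ and $f$ decreases rapidly, each integral is a constant multiple of $\log r$ plus $O(1)$. Finally $\ell(\xi)=\log r+O(1/r)$.

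ii) With $j=|\alpha|$ we have
\begin{equation}\label{dg}
\partial^\alpha g(\xi)=-\int_0^1t^{j-1}(\partial^\alpha\hat\rho)(t\xi)\log\frac1t\,dt .
\end{equation}
This is bounded. For $r=|\xi|\ge1$ the substitution $s=tr$ bounds it by $Cr^{-j}\int_0^\infty s^{j-1}\br s^{-j-1}(\log r+|\log s|)\,ds$.

iii) By symmetry assume $|\eta|\le|\xi|$, and put $q=|\eta|/(e+|\xi|)<1$. The function $t^{-1}\log t$ decreases for $t\ge e$, so $q\,\ell(\xi)\le\ell(\eta)$. Therefore
\begin{equation}\label{ell}
\ell(\xi+\eta)\le\ell(\xi)+q,\qquad q\,(\ell(\xi)+1)\le2\ell(\eta),\qquad|\ell(\xi+\eta)-\ell(\xi)|\le\ell(\eta),
\end{equation}
the last inequality being the subadditivity of $\ell$. With i) this gives
$$g(\xi+\eta)-g(\xi)\le(2+|\kappa|)\,\ell(\eta)+C .$$
Hence $c(\xi,\eta)\le C\br\eta^{2+|\kappa|}w(\eta)\le C_N\br\eta^{-N}$. By ii), $|\partial^\gamma c|\le C_\gamma c$, and \eqref{min} follows. Peetre's inequality gives $\br\xi\br\eta\le\sqrt2\,\br{\xi+\eta}\br\eta^2$, so \eqref{min} implies \eqref{real}.

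iv) The integral defining $g$ converges locally uniformly on $\C^n$. By \eqref{dg}, $|\nabla g(\xi+i\sigma)|\le Ce^{|\sigma|}$. Integrate this along the segment from $\xi$ to $\xi+i\sigma$. $\Box$

\bigskip
\textbf{3. The tempered distributions as a nuclear algebra.} For $\varphi\in\cS(\R^n)$ we set
\begin{equation}\label{T}
T\varphi(x,y)=(2\pi)^{-2n}\iint c(\xi,\eta)\,\br{e_{\xi+\eta},\varphi}\,e^{-ix\cdot\xi-iy\cdot\eta}\,d\xi\,d\eta .
\end{equation}
By \eqref{real}, $T$ maps $\cS(\R^n)$ continuously into $\cS(\R^{2n})$. For $u,v\in\cS'$ we can therefore define $u\circ v\in\cS'$ by
\begin{equation}\label{prod}
\br{u\circ v,\varphi}=\br{u\otimes v,T\varphi}.
\end{equation}
Let $W=w(D)$ be the Fourier multiplier with symbol $w$. It is injective on $\cS'$ because $w>0$. Its range lies in the space $\mathcal O_{\mathrm M}$ of smooth functions each of whose derivatives has polynomial growth. We denote the norm of $H^s(\R^n)$ by $\|\cdot\|_s$.

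\textbf{Theorem 1.} \textit{i) The map $\circ$ is a jointly continuous commutative Leibniz product on $\cS'(\R^n)$ with unit $1$. It commutes with Euclidean motions and with complex conjugation, and}
\begin{equation}\label{W}
W(u\circ v)=Wu\cdot Wv .
\end{equation}

\textit{ii) For every $s\in\R$ one has $\|u\circ v\|_s\le C_s\|u\|_s\|v\|_s$.}

\textit{iii) $WF(u\circ v)\subset WF(u)\cup WF(v)$ for all $u,v\in\cS'$.}

\textit{proof.} i) For fixed $v$, the map $u\mapsto u\circ v$ is the transpose of the continuous operator $\varphi\mapsto\br{v,T\varphi(x,\cdot)}$ of $\cS$. The same holds in the other variable. So $\circ$ is separately continuous, hence jointly continuous. Fourier inversion gives
\begin{equation}\label{exp}
e_\xi\circ e_\eta=c(\xi,\eta)\,e_{\xi+\eta}.
\end{equation}
Both ways of multiplying $e_\xi,e_\eta,e_\zeta$ yield $e^{g(\xi+\eta+\zeta)-g(\xi)-g(\eta)-g(\zeta)}e_{\xi+\eta+\zeta}$, so $\circ$ is associative. The Leibniz rule, commutativity, $1\circ u=u$, the invariances and \eqref{W} are likewise immediate on exponentials.

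ii) For $u,v\in\cS$, formula \eqref{W} gives
\begin{equation}\label{conv}
\widehat{u\circ v}(\zeta)=(2\pi)^{-n}\int c(\zeta-\eta,\eta)\,\hat u(\zeta-\eta)\,\hat v(\eta)\,d\eta .
\end{equation}
By \eqref{min} and Peetre's inequality,
$$\br{\xi+\eta}^sc(\xi,\eta)\le C\big(\br\xi^s\br\eta^{s-n}+\br\xi^{s-n}\br\eta^s\big).$$
Apply Young's inequality $L^2*L^1\subset L^2$ and the bound $\int\br\eta^{s-n}|\hat v|\le C\|v\|_s$. The estimate extends to $H^s$ by density and by i).

iii) We split the product into two paraproducts, in the manner of Bony \cite{Bony}. Choose a smooth function $\chi$ on $(0,\infty)$ with $\chi(t)=0$ for $t\ge2$ and $\chi(t)+\chi(1/t)=1$. Set $c_0(\xi,\eta)=\chi(\br\eta/\br\xi)\,c(\xi,\eta)$, so that $c(\xi,\eta)=c_0(\xi,\eta)+c_0(\eta,\xi)$. On the support of $c_0$ we have $c\le C_N\br\eta^{-N}$ by \eqref{min}. Moreover $|\partial^\gamma g(\zeta)|\le C\br\zeta^{-3|\gamma|/4}$ for $\gamma\ne0$, and $\br{\xi+\eta}^{-1}\le\sqrt2\,\br\eta/\br\xi$. The chain rule then gives
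$$|\partial_\xi^\alpha\partial_\eta^\beta c_0(\xi,\eta)|\le C_{\alpha,\beta,N}\br\xi^{-3|\alpha|/4}\br\eta^{-N}.$$
Fix $\psi\in\cD(\R^n)$. By this estimate the formula
$$P_v(x,\xi)=(2\pi)^{-n}\psi(x)\,\br{\hat v(\eta),e^{ix\cdot\eta}c_0(\xi,\eta)}$$
defines a continuous linear map $v\mapsto P_v$ from $\cS'$ into H\"ormander's symbol class $S^0_{3/4,0}$. The identity
$$\psi\cdot(u\circ v)=P_v(x,D)u+P_u(x,D)v$$
holds on exponentials, hence on $\cS'\times\cS'$. Operators with symbols in $S^0_{3/4,0}$ act on $\cS'$ and do not enlarge wave front sets \cite[Ch.~II and VI]{Tay}. Since $\psi$ is arbitrary, iii) follows. $\Box$

Every bounded sequence in $\cS'$ has a convergent subsequence, and weakly convergent sequences converge strongly. So one may pass to the limit in any differential polynomial formed with $\circ$, under the ordinary weak convergence of tempered distributions.

\bigskip
\textbf{4. Connection with Colombeau's product.} For $0<\epsilon\le1$ let $\circ_\epsilon$ and $W_\epsilon$ be the product and the operator attached to $\epsilon^{-n}\rho(x/\epsilon)$. Their symbols are $c(\epsilon\xi,\epsilon\eta)$ and $w(\epsilon\xi)$. Since $c$ is bounded, \eqref{conv} and dominated convergence show that $u\circ_\epsilon v\to uv$ in $\cS'$ for $u,v\in L^2$, whatever $\rho$ is.

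Much more holds if $\hat\rho=1$ on the unit ball, which we assume in this section. Then $w=1$ on the unit ball, so the inverse Fourier transform of $w$ has integral $1$ and all its higher moments vanish. It is therefore an admissible mollifier for the special algebra $\mathcal G(\R^n)$, and the net $(W_\epsilon u)_\epsilon$ represents the image $\iota(u)$ of $u\in\cS'$ under the standard embedding \cite[\S1.2]{GKOS}. We write $x_\epsilon=O(\epsilon^\infty)$ if $(\epsilon^{-q}x_\epsilon)_\epsilon$ is bounded for every $q$.

\textbf{Theorem 2.} \textit{i) For all $u_1,\dots,u_k\in\cS'$,}
$$u_1\circ_\epsilon\dots\circ_\epsilon u_k-(W_\epsilon u_1)\cdots(W_\epsilon u_k)=O(\epsilon^\infty)\quad\textit{in }\cS'.$$

\textit{ii) If $f\in\mathcal O_{\mathrm M}$ and $u\in\cS'$, then $f\circ_\epsilon u-fu=O(\epsilon^\infty)$ in $\cS'$.}

\textit{iii) If $\hat u$ and $\hat v$ are supported in $\{|\xi|<1/(2\epsilon)\}$, then $u\circ_\epsilon v=uv$. In particular the polynomials form a faithful subalgebra.}

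\textit{proof.} i) Put $U_\epsilon=u_1\circ_\epsilon\dots\circ_\epsilon u_k$ and $S_\epsilon u=u(\epsilon\,\cdot)$. On exponentials one checks that $S_\epsilon U_\epsilon=(S_\epsilon u_1)\circ\dots\circ(S_\epsilon u_k)$. The dilations $S_\epsilon^{\pm1}$ multiply each of the usual seminorms of $\cS$ by at most a fixed power of $1/\epsilon$. So for some $N$ the families $(\epsilon^NS_\epsilon u_j)_\epsilon$ are bounded in $\cS'$. Their product is bounded by Theorem 1, hence equicontinuous. Undoing the dilation we find $N'$ and a continuous seminorm $p$ on $\cS$ such that
$$|\br{U_\epsilon,\varphi}|\le\epsilon^{-N'}p(\varphi).$$
By \eqref{W} the difference in i) is $U_\epsilon-W_\epsilon U_\epsilon$, and its value on $\varphi$ is $\br{U_\epsilon,\varphi-W_\epsilon\varphi}$. The multiplier $1-w(\epsilon\xi)$ vanishes for $|\xi|\le1/\epsilon$, and each of its derivatives is bounded uniformly in $\epsilon$. Hence $\varphi-W_\epsilon\varphi=O(\epsilon^\infty)$ in $\cS$, which proves i).

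ii) We have $\br{W_\epsilon f\cdot W_\epsilon u,\varphi}=\br{u,W_\epsilon(\varphi\,W_\epsilon f)}$. Taylor's formula and the vanishing moments give $|\partial^\alpha(W_\epsilon f-f)(x)|\le C\epsilon^q\br x^{N}$, with $C,N$ depending on $\alpha,q$. Thus $\varphi\,W_\epsilon f=\varphi f+O(\epsilon^\infty)$ in $\cS$. The $W_\epsilon$ are equicontinuous on $\cS$, so $W_\epsilon(\varphi\,W_\epsilon f)=\varphi f+O(\epsilon^\infty)$ as well. Now apply i).

iii) The operator $W_\epsilon$ fixes $u$, $v$ and $uv$. Use \eqref{W} and the injectivity of $W_\epsilon$. $\Box$

By i), $u\circ_\epsilon v$ converges in $\cD'$ exactly when $\iota(u)\iota(v)$ has an associated distribution, and the limit is that distribution. For instance $f\circ_\epsilon h\to fh$ for continuous functions of polynomial growth. A bound on the frequencies in iii) is unavoidable. Indeed $e_\xi\to0$ in $\cS'$ as $|\xi|\to\infty$, so $e_\xi\circ e_{-\xi}\to0$ for any continuous product, whereas $e_\xi e_{-\xi}=1$.

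\bigskip
\textbf{5. Inclusion of distributions of faster growth.} Let $M$ be a convex weight. For $y\ge0$ and $k\ge1$ we set
$$M^*(y)=\sup_{r\ge0}\,(ry-M(r))\in[0,\infty],\qquad h_k(y)=M^*(y/k)+y .$$
The function $M^*$ is nondecreasing. It is finite near $0$ because $M(r)\ge\delta r-C$ for some $\delta>0$. By convexity $M(r)=\sup_{y\ge0}(ry-M^*(y))$. From now on $a=\xi+i\sigma$ and $b=\eta+i\tau$ are points of $\C^n$. We say that an entire function $c$ on $\C^{2n}$, not necessarily given by \eqref{g}, is \emph{$M$-admissible} if for every $k$ there are $C$ and $L$ such that
\begin{equation}\label{adm}
|c(a,b)|\le C\,\frac{\br{\xi+\eta}^L}{\br\xi^k\br\eta^k}\,e^{h_k(|\sigma|)+h_k(|\tau|)}\qquad\text{for all }a,b .
\end{equation}

\textbf{Lemma 2.} \textit{Let $M$ be a convex weight. Let $\lambda\in\C\setminus\{0\}$, let $g$ be entire with $g(0)=0$, and suppose that}
\begin{equation}\label{cob}
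c(a,b)=\lambda\,e^{g(a+b)-g(a)-g(b)}
\end{equation}
\textit{is $M$-admissible. Then \eqref{T} and \eqref{prod} define a jointly continuous commutative Leibniz product with unit $1/\lambda$ on $\cK_M'$, and also on $\cK_{M_1}'$ for every concave weight $M_1$.}

\textit{proof.} $\bullet$ \textit{Test functions with fixed support.} Let $B$ be the closed ball of radius $n$ about $0$, and let $\varphi\in\cD(B)$. Integration by parts gives
$$|\br{e_{a+b},\varphi}|\le C\|\varphi\|_{C^L}\br{\xi+\eta}^{-L}e^{n(|\sigma|+|\tau|)}.$$
Let $|\gamma|\le k-n-1$. By \eqref{adm} we may apply $\partial^\gamma$ under the integral \eqref{T}, and then move the integration to $\operatorname{Im}a=\sigma$, $\operatorname{Im}b=\tau$, provided $h_k(|\sigma|)$ and $h_k(|\tau|)$ are finite. Bounding powers of $|\sigma|$ by $Ce^{|\sigma|}$, and likewise for $\tau$, we get
$$|\partial^\gamma T\varphi(x,y)|\le C\|\varphi\|_{C^L}\,e^{x\cdot\sigma+(n+2)|\sigma|+M^*(|\sigma|/k)}\;e^{y\cdot\tau+(n+2)|\tau|+M^*(|\tau|/k)}.$$
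The infimum of the first exponent over $\sigma$ is $-M(k(|x|-n-2)_+)$, and similarly for the second. With $z=(x,y)$ it follows that
$$|\partial^\gamma T\varphi(z)|\le C\|\varphi\|_{C^L}\,e^{-M(k|z|/4)}.$$
Here $k$ is arbitrary, and $jM(jr)\le M(j^2r)$ for $j\ge1$ by convexity. So $T$ maps $\cD(B)$ continuously into $\cK_M(\R^{2n})$. This space is continuously included in $\cK_{M_1}(\R^{2n})$, because $M_1(r)\le C(1+r)$. In the rest of the proof $M$ stands for either weight.

$\bullet$ \textit{General test functions.} Choose $\chi\in\cD(B)$ with $\sum_{j\in\mathbb Z^n}\chi(\cdot-j)=1$. For $\varphi\in\cK_M$ put $\varphi_j=\chi\cdot\varphi(\cdot+j)$. Then
$$T\varphi(x,y)=\sum_j(T\varphi_j)(x-j,y-j).$$
Since $M(r+s)\le M(2r)+M(2s)$, for each $k$ there is $L$ such that
$$p_k(T\varphi)\le\sum_je^{kM(4k|j|)}p_{2k}(T\varphi_j)\le C\sum_je^{kM(4k|j|)}\|\varphi_j\|_{C^L}.$$
If $k'\ge L$ and $|j|\ge2n$, then $\|\varphi_j\|_{C^L}\le Cp_{k'}(\varphi)e^{-k'M(k'|j|/2)}$. As $M$ grows at least logarithmically, the last sum is at most $Cp_{k'}(\varphi)$ for large $k'$. Hence $T$ is continuous from $\cK_M(\R^n)$ into $\cK_M(\R^{2n})$. The product \eqref{prod} is thus defined on $\cK_M'$ and satisfies \eqref{exp}. Its continuity and its algebraic properties follow as in Theorem 1. $\Box$

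\textbf{Theorem 3.} \textit{Let $\rho$ be supported in the unit ball. For every weight with $M(r)=o(r\log r)$, the product of Theorem 1 extends to a jointly continuous commutative Leibniz product with unit $1$ on the DFN space $\cK_M'$.}

\textit{proof.} By Lemma 2 it is enough to show that the symbol \eqref{g} is $M$-admissible when $M$ is convex. The concave weights are then covered by the case $M(r)=r$. From \eqref{real} and Lemma 1 iv) there is $A$ such that
$$|c(a,b)|\le C_k\frac{\br{\xi+\eta}^k}{\br\xi^k\br\eta^k}\exp\big(Ae^{2|\sigma|}+Ae^{2|\tau|}\big).$$
Fix $k$. For large $y$ the number $r=e^{3y}$ satisfies $M(r)\le\frac{r\log r}{6k}=\frac{ry}{2k}$. Hence $M^*(y/k)\ge\frac y{2k}e^{3y}$. So $Ae^{2y}\le h_k(y)+C_k$ for all $y\ge0$, and \eqref{adm} holds. $\Box$

\bigskip
\textbf{6. Classification.} We now start from an arbitrary Leibniz product. It is not assumed to be commutative, to have a unit, or to be related in any way to the pointwise product.

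\textbf{Theorem 4.} \textit{Let $M$ be a convex weight. The Leibniz products on $\cK_M'$ are exactly the products defined in Lemma 2 by the $M$-admissible functions \eqref{cob}. In particular each of them is commutative and has a constant function as unit.}

\textit{If $\Omega\subset\R^n$ is open and connected and $\cD'(\Omega)$ has a Leibniz product, then there is an $M$-admissible function of the form \eqref{cob}.}

\textit{proof.} Let $\circ$ be a Leibniz product on $E=\cK_M'$ or on $E=\cD'(\Omega)$. In the second case we may assume $0\in\Omega$, and we map $\cK_M'$ continuously into $E$ by restriction. In the first case we put $\Omega=\R^n$.

$\bullet$ \textit{The symbol.} Since $M(r)\ge\delta r-C$, the map $a\mapsto e_a$ is weakly holomorphic from $\C^n$ into $\cK_M'$. By the Leibniz rule $f=e_a\circ e_b$ satisfies $\partial_jf=i(a_j+b_j)f$. As $\Omega$ is connected,
$$e_a\circ e_b=c(a,b)\,e_{a+b}$$
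for some number $c(a,b)$. By separate continuity $c$ is separately holomorphic, hence entire by Hartogs' theorem. It is not identically zero because the exponentials span a dense subspace.

$\bullet$ \textit{The symbol is admissible.} Since $|\sigma||x|\le M^*(|\sigma|/k)+M(k|x|)$, we have for $\varphi\in\cK_M$
$$|a^\alpha\br{e_a,\varphi}|\le e^{M^*(|\sigma|/k)}\int e^{M(k|x|)}|\partial^\alpha\varphi(x)|\,dx .$$
So the set $X=\{\br\xi^ke^{-M^*(|\sigma|/k)}e_a:\ a\in\C^n\}$ is bounded in $\cK_M'$, and hence in $E$. Since $E$ is barrelled, $\circ$ is hypocontinuous and $X\circ X$ is bounded. Fix a closed ball $B_0\subset\Omega$ about $0$ of radius at most $\frac12$. By the Banach--Steinhaus theorem there are $C,L$ with
$$|\br{f,\psi}|\le C\|\psi\|_{C^L}\qquad(f\in X\circ X,\ \psi\in\cD(B_0)).$$
Take $\psi=\psi_0e_{-a-b}$, where $\psi_0\in\cD(B_0)$ is fixed and has integral $1$. Then $\br{e_a\circ e_b,\psi}=c(a,b)$ and $\|\psi\|_{C^L}\le C\br{\xi+\eta}^Le^{|\sigma|+|\tau|}$. This gives \eqref{adm}.

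$\bullet$ \textit{The symbol has no zero.} Associativity reads
\begin{equation}\label{coc}
c(a,b)\,c(a+b,d)=c(b,d)\,c(a,b+d).
\end{equation}
Let $\nu(a,b)<\infty$ be the order of vanishing of $c$ at the point $(a,b)$ of $\C^{2n}$. Orders add under multiplication, and they are preserved by composition with a surjective linear map. So \eqref{coc}, as an identity on $\C^{3n}$, gives
$$\nu(a,b)+\nu(a+b,d)=\nu(b,d)+\nu(a,b+d).$$
Put $\mu(a)=\min_b\nu(a,b)$. For fixed $a$, one of the entire functions $(\partial^\gamma c)(a,\cdot)$ with $|\gamma|=\mu(a)$ is not identically zero. Hence the minimum is attained on a dense open set of points $b$. Given $a$ and $b$, we can therefore choose $d$ so that the three terms containing $d$ are all minimal. We obtain
$$\nu(a,b)+\mu(a+b)=\mu(a)+\mu(b).$$
Thus the set $\{\mu=0\}$ is stable under addition. It contains a dense open set $U$, namely $\{a:c(a,b_0)\ne0\}$ for a suitable $b_0$, and $U+U=\C^n$. So $\mu=0$ everywhere, and then $\nu=0$ everywhere.

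$\bullet$ \textit{The form of the symbol.} This step is the classical computation of the multipliers of a vector group \cite{Barg}, compare \cite{GLV}. Write $c=e^f$ with $f$ entire. Then
$$f(a,b)+f(a+b,d)=f(b,d)+f(a,b+d),$$
because the difference is continuous, lies in $2\pi i\mathbb Z$ and vanishes at the origin. Taking $b=d=0$ gives $f(a,0)=f(0,0)$. Put $A_j(a)=\partial_{b_j}f(a,0)$. Differentiation in $d_j$ at $d=0$ gives
$$\partial_{b_j}f(a,b)=A_j(a+b)-A_j(b).$$
By the symmetry of the second derivatives in $b$, the functions $\theta_{ij}=\frac12(\partial_iA_j-\partial_jA_i)$ are translation invariant, hence constant. The form $\sum_j(A_j(b)-\sum_i\theta_{ij}b_i)\,db_j$ is then closed. It equals $dg$ for an entire function $g$ with $g(0)=0$. Integrating in $b$ we find
$$c(a,b)=\lambda\,e^{g(a+b)-g(a)-g(b)+\theta(a,b)},$$
where $\lambda=c(0,0)$ and $\theta(a,b)=\sum\theta_{ij}a_ib_j$ is antisymmetric.

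$\bullet$ \textit{Commutativity.} For $\xi\in\R^n$ and $b\in\C^n$,
$$c(\xi,b)\,c(-b,\xi+b)=\lambda^2e^{-g(b)-g(-b)}\,e^{2\theta(\xi,b)}.$$
Fix $b$ and use \eqref{adm} with $k$ so large that $h_k(|\tau|)<\infty$. The left member grows at most polynomially in $\xi$, so $\re\theta(\xi,b)=0$. The same holds with $ib$ in place of $b$. Hence $\theta=0$ and $c$ has the form \eqref{cob}.

When $E=\cK_M'$, the product $\circ$ agrees on exponentials with the product of Lemma 2, so the two coincide. The converse is Lemma 2. $\Box$

\bigskip
\textbf{7. The exact growth threshold.}

\textbf{Theorem 5.} \textit{Let $n\ge1$ and let $M$ be a weight. The space $\cK_M'(\R^n)$ has a Leibniz product if and only if $M(r)=o(r\log r)$ as $r\to\infty$. If $\Omega\subset\R^n$ is open and connected, $\cD'(\Omega)$ has no Leibniz product.}

\textit{proof.} The condition is sufficient by Theorem 3. Suppose that it fails. Then $M$ is convex, since concave weights are $O(r)$. We show that no function \eqref{cob} is $M$-admissible. By Theorem 4 this proves the necessity, and with $M(r)=r^2$ it proves the assertion on $\cD'(\Omega)$.

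There are $\delta>0$ and $r_j\to\infty$ with $M(r_j)\ge\delta r_j\log r_j$. Put $y_j=\delta\log r_j$. Since $M(r)/r$ is nondecreasing, $M(r)\ge y_jr$ for $r\ge r_j$. Hence
\begin{equation}\label{star}
M^*(y_j)\le y_jr_j=y_je^{y_j/\delta}.
\end{equation}
In particular $M^*$ is finite everywhere.

Assume that \eqref{cob} is $M$-admissible. Restricting $a$ and $b$ to the first coordinate axis we may suppose $n=1$. Fix $t\in\R$ and set $F(z)=g(z+t)-g(z)$, where $z=x+iy$. The bound \eqref{adm} at $(z,t)$ and at $(z+t,-t)$ gives, for every $k$,
$$|\re F(z)|\le C_k\,\ell(x)+h_k(|y|).$$
The gradient estimate for the harmonic function $\re F$ on discs of radius $1$ yields
$$|F'(z)|\le C_k\big(\ell(x)+h_k(|y|+1)\big).$$
So the entire function $H(z)=(F'(z)-F'(0))/z$ tends to $0$ along the real axis, and
$$Q(y):=\sup_{x\in\R}|H(x+iy)|\le C_k\big(1+h_k(|y|+1)\big).$$

Suppose $H\not\equiv0$. By the three lines theorem $\log Q$ is a finite convex function on $\R$. At the points $\pm Y_j$, where $Y_j=ky_j-1$, the bound \eqref{star} gives
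$$\log Q(\pm Y_j)\le\Big(\frac1{k\delta}+o(1)\Big)Y_j\qquad(j\to\infty).$$
By convexity $\log Q(y)\le\log Q(0)+|y|/(k\delta)$ for all $y$. Since $k$ is arbitrary, $H$ is bounded. By Liouville's theorem it is constant, and the constant is $0$. This is a contradiction.

Hence $H\equiv0$ and $F''=0$. Thus $g''(z+t)=g''(z)$ for every real $t$, so $g''$ is a constant $\beta$ and $c(a,b)=\lambda e^{\beta ab}$. By \eqref{adm}, $c(\xi,1)$ has polynomial growth for real $\xi$, so $\re\beta=0$. Then $|c(\xi,-\xi)|=|\lambda|$ for all real $\xi$. But \eqref{adm} requires $c(\xi,-\xi)\to0$ as $|\xi|\to\infty$. $\Box$

The theorem also shows that the nonlocality of our products cannot be removed.

\textbf{Corollary.} \textit{No Leibniz product on $\cS'$ has finite range. That is, there is no closed ball $B$ such that $\operatorname{supp}(u\circ v)\subset(\operatorname{supp}u+B)\cap(\operatorname{supp}v+B)$ for all $u,v$.}

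\textit{proof.} Suppose that $B$ exists; we may take it centered at $0$. Let $u,v\in\cD'(\R^n)$, let $U$ be open and bounded, and let $\psi\in\cD$ equal $1$ near $\overline U+B$. The restriction of $(\psi u)\circ(\psi v)$ to $U$ does not depend on $\psi$. These restrictions define a separately continuous extension of $\circ$ to $\cD'(\R^n)$. By density it is a Leibniz product, which contradicts Theorem 5. $\Box$

Both associativity and continuity are needed in Theorem 5. For $\rho\in\cD$ the map $(u,v)\mapsto(\rho*u)(\rho*v)$ on $\cD'(\R^n)$ has all the required properties except associativity. As for continuity, $C^\infty(\R^n)$ is an injective $\C[\partial_1,\dots,\partial_n]$-module \cite{Pal}, so $\cD'\cong C^\infty\oplus(\cD'/C^\infty)$ as modules. The rule $(f,\dot u)(h,\dot v)=(fh,f\dot v+h\dot u)$ then has all the required properties except separate continuity.

\bigskip
\textbf{8. Application to nonlinear evolution equations.} We consider systems for an $\R^d$-valued unknown,
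\begin{equation}\label{pde}
\partial_tv=P(D)v+\Pi(D)\Big(\sum_{j=1}^nA_j(v)\,\partial_jv+F(v)\Big),\qquad\Pi(D)v=v .
\end{equation}
The $A_j$ are real symmetric matrices with polynomial entries, and $F$ is a real polynomial map with $F(0)=0$. The matrix symbols $P$ and $\Pi$ are measurable, and their operators preserve real functions. We assume that $P$ has polynomial growth, that $P(\xi)+P(\xi)^*\le C$, and that $\Pi(\xi)$ is an orthogonal projection commuting with $P(\xi)$. By the \emph{$\circ$-equation} we mean \eqref{pde} with all products taken in the sense of Theorem 1. Set $H^\infty=\bigcap_sH^s$ and $H^{-\infty}=\bigcup_sH^s$. The latter space contains $\mathcal E'$.

\textbf{Theorem 6.} \textit{Let $u_0\in H^{-\infty}$ be real and let $t_0>0$. The $\circ$-equation has a real solution $u\in C^1([0,t_0],H^s)$ for some $s$, with $u(0)=u_0$, if and only if \eqref{pde} has a real solution $v\in C^1([0,t_0],H^\infty)$ with $v(0)=Wu_0$. In that case $u$ is unique and $Wu=v$.}

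The point is that $v(t)$ stays in the range of $W$. If $W$ were the Poisson operator this would mean that the strip of analyticity never shrinks, which already fails for Burgers' equation. We use an energy estimate with a time dependent Fourier weight, as in \cite{LO}, and allow a loss of derivatives linear in time, as in \cite{CL}.

\textit{proof.} If $u$ is a solution, then $Wu$ solves \eqref{pde} by \eqref{W}. Solutions of \eqref{pde} in $H^\infty$ are unique by the usual $L^2$ estimate of a difference, and $W$ is injective. It remains to construct $u$ from $v$.

$\bullet$ \textit{The weights.} For $R\ge1$ and $0\le\beta\le S$ set
$$m(\xi)=\exp\Big(\int_0^{\ell(\xi)}\min(r,R)\,dr-\beta\,\ell(\xi)\Big).$$
This function has polynomial growth, and it increases to $e^{\ell^2/2-\beta\ell}$ as $R\to\infty$. Below $K$ denotes constants which may depend on $S$ and $v$, but not on $R$, $\beta$ or $t$. From \eqref{ell},
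\begin{equation}\label{m1}
m(\xi+\eta)\le K\br\eta^Km(\xi)\qquad\text{if }|\eta|\le|\xi|.
\end{equation}
We claim that for all $\xi,\eta$
\begin{equation}\label{m2}
\begin{split}
|m(\xi+\eta)-m(\xi)|\,|\xi|\le{}&12\,|\eta|\,\ell(\xi)^{1/2}\ell(\xi+\eta)^{1/2}m(\xi)\\
&+K\br\eta^Km(\xi)+K\br\xi^Km(\eta).
\end{split}
\end{equation}
Let $K_0$ be a large constant depending only on $S$. If $|\xi|\le|\eta|$, or if $|\eta|\le|\xi|\le K_0\br\eta^2$, then \eqref{m1} bounds $(m(\xi+\eta)+m(\xi))|\xi|$ by the last two terms. Now let $|\xi|>K_0\br\eta^2$. For $K_0$ large we have, at each point $\zeta$ of the segment $[\xi,\xi+\eta]$,
$$|\nabla\log m(\zeta)|\le\frac{\ell(\zeta)+S}{|\zeta|}\le\frac{4\ell(\xi)}{|\xi|},$$
and also $4|\eta|\ell(\xi)\le|\xi|$ and $\ell(\xi)\le2\ell(\xi+\eta)$. Hence $|m(\xi+\eta)/m(\xi)-1|\le8|\eta|\ell(\xi)/|\xi|$, which gives the first term. This proves \eqref{m2}.

$\bullet$ \textit{The energy estimate.} We write $m$ and $\ell$ for $m(D)$ and $\ell(D)$, we write $\|\cdot\|$ for the $L^2$ norm, and we set $[f]_K=\int\br\eta^K|\hat f(\eta)|\,d\eta$. By \eqref{m1} and Young's inequality,
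$$\|m(fh)\|\le K\big([f]_K\|mh\|+[h]_K\|mf\|\big).$$
All Sobolev norms of $v$ are bounded on $[0,t_0]$. By induction on the degree, $\|m\,G(v)\|\le K\|mv\|$ for each fixed polynomial $G$ with $G(0)=0$. This applies to $F(v)$ and to $a_j=A_j(v)-A_j(0)$. Then \eqref{m2} and Young's inequality bound the commutator $[m,A_j(v)]=[m,a_j]$:
$$\big|\big([m,A_j(v)]\partial_jv,\,mv\big)\big|\le12\,[a_j]_1\|\ell^{1/2}mv\|^2+K\|mv\|^2 .$$
Since $A_j$ is symmetric, integration by parts gives $\re(A_j(v)\partial_jmv,mv)\le K\|mv\|^2$. Also $\re(P(D)mv,mv)\le K\|mv\|^2$. The operator $\Pi(D)$ disappears from scalar products with $mv$, because it is self-adjoint and fixes $mv$.

Put $\Lambda=12\sup_t\sum_j[a_j]_1$, and note that $\Lambda$ does not depend on $S$. By Lemma 1 i) there is $\beta_0\ge0$ such that $e^{\ell^2/2-\beta_0\ell}\,\hat v(0)\in L^2$. We choose $\beta=\beta_0+\Lambda t$ and $S=\beta_0+\Lambda t_0$. Then $\partial_tm=-\Lambda\ell m$, and the terms containing $\ell^{1/2}$ cancel:
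$$\frac12\frac d{dt}\|mv\|^2\le-\Lambda\|\ell^{1/2}mv\|^2+\Lambda\|\ell^{1/2}mv\|^2+K\|mv\|^2 .$$
Apply Gronwall's lemma and let $R\to\infty$. By Lemma 1 i), the formula $\hat u(t)=e^g\,\hat v(t)$ defines a bounded family in $H^{-S-\kappa}$.

$\bullet$ \textit{End of the proof.} The map $t\mapsto u(t)$ is continuous into $H^{-S-\kappa-1}$, since its low frequency parts are continuous and its high frequency tails are uniformly small. By Theorem 1 ii), the right member $Z(t)$ of the $\circ$-equation is continuous with values in some $H^s$. By \eqref{W}, the operator $W$ annihilates $u(t)-u_0-\int_0^tZ$ and $\Pi(D)u-u$. So both vanish. $\Box$

Since $Wu_0\in H^\infty$, the classical theorems on smooth solutions apply to every real datum in $H^{-\infty}$, for example to derivatives of Dirac measures. The $\circ$-equation has a unique local solution for every polynomial symmetric hyperbolic system of the form \eqref{pde} \cite{Kato}. The solution is global for the Korteweg--de Vries equation \cite{BS}, for the two-dimensional Euler and Navier--Stokes equations with divergence free data \cite{MB}, and for $\partial_t^2u-\Delta u+u\circ u\circ u=0$ in three space dimensions \cite{Jor}, written as a system for $(u,\partial_tu,\nabla u)$. In each case $u(t)$ is an ordinary distribution and the equation holds exactly.

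\bigskip
\textbf{9. Conclusion.} The properties sought in \cite{ACJ}, namely a DFN topology with continuous derivatives and a continuous product, can be realized on $\cS'$ itself, and on every $\cK_M'$ with $M(r)=o(r\log r)$. Beyond this growth they are incompatible with associativity and the Leibniz rule, even if all connection with the pointwise product is given up. On $\cS'$ the price is that the product is nonlocal and is exactly the classical one only at bounded frequencies, and we have seen that both restrictions are necessary. One question is left open. Theorem 4 uses complex exponentials and does not apply to $\cS'$, where the symbol of a product need not be analytic; we have not classified all the Leibniz products on that space.

\begin{thebibliography}{99}
\small
\bibitem{ACJ} J. Aragona, J. F. Colombeau, S. O. Juriaans, Locally convex topological algebras of generalized functions: compactness and nuclearity in a nonlinear context, arXiv:1403.4955.
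\bibitem{AS} F. Ardalan, N. Sadooghi, Translational-invariant noncommutative gauge theory, Phys. Rev. D 83 (2011), 025014.
\bibitem{Barg} V. Bargmann, On unitary ray representations of continuous groups, Ann. of Math. 59 (1954).
\bibitem{BS} J. L. Bona, R. Smith, The initial-value problem for the Korteweg--de Vries equation, Philos. Trans. Roy. Soc. London A 278 (1975).
\bibitem{Bony} J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).
\bibitem{Col} J. F. Colombeau, New Generalized Functions and Multiplication of Distributions, North-Holland, 1984.
\bibitem{CL} F. Colombini, N. Lerner, Hyperbolic operators with non-Lipschitz coefficients, Duke Math. J. 77 (1995).
\bibitem{DJP} N. C. Dias, C. Jorge, J. N. Prata, An existence and uniqueness result about algebras of Schwartz distributions, arXiv:2309.14444.
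\bibitem{Fuchs} B. Fuchssteiner, Eine assoziative Algebra \"uber einen Unterraum der Distributionen, Math. Ann. 178 (1968).
\bibitem{GLV} S. Galluccio, F. Lizzi, P. Vitale, Translation invariance, commutation relations and ultraviolet/infrared mixing, JHEP 09 (2009), 054.
\bibitem{GV} I. M. Gelfand, N. Ya. Vilenkin, Generalized Functions, Vol. 4, Academic Press, 1964.
\bibitem{GKOS} M. Grosser, M. Kunzinger, M. Oberguggenberger, R. Steinbauer, Geometric Theory of Generalized Functions with Applications to General Relativity, Kluwer, 2001.
\bibitem{Horn} R. A. Horn, On necessary and sufficient conditions for an infinitely divisible distribution to be normal or degenerate, Z. Wahrsch. Verw. Gebiete 21 (1972), 179--187.
\bibitem{Jor} K. J\"orgens, Das Anfangswertproblem im Grossen f\"ur eine Klasse nichtlinearer Wellengleichungen, Math. Z. 77 (1961).
\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975).
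\bibitem{KLS} Yu. G. Kondratiev, P. Leukert, L. Streit, Wick calculus in Gaussian analysis, Acta Appl. Math. 44 (1996).
\bibitem{Ko} G. K\"othe, Die Randverteilungen analytischer Funktionen, Math. Z. 57 (1952).
\bibitem{LO} C. D. Levermore, M. Oliver, Analyticity of solutions for a generalized Euler equation, J. Differential Equations 133 (1997).
\bibitem{LV} F. Lizzi, P. Vitale, Gauge and Poincar\'e invariant regularization and Hopf symmetries, arXiv:1202.1190.
\bibitem{MB} A. J. Majda, A. L. Bertozzi, Vorticity and Incompressible Flow, Cambridge University Press, 2002.
\bibitem{Ober} M. Oberguggenberger, Multiplication of Distributions and Applications to Partial Differential Equations, Longman, 1992.
\bibitem{Pal} V. P. Palamodov, Linear Differential Operators with Constant Coefficients, Springer, 1970.
\bibitem{Rue} A. Ruegg, A characterization of certain infinitely divisible laws, Ann. Math. Statist. 41 (1970), 1354--1356.
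\bibitem{Sch} L. Schwartz, Sur l'impossibilit\'e de la multiplication des distributions, C. R. Acad. Sci. Paris 239 (1954), 847--848.
\bibitem{Ste} F. W. Steutel, On the tails of infinitely divisible distributions, Z. Wahrsch. Verw. Gebiete 28 (1974), 273--276.
\bibitem{Tay} M. E. Taylor, Pseudodifferential Operators, Princeton University Press, 1981.
\bibitem{Tre} F. Tr\`eves, Topological Vector Spaces, Distributions and Kernels, Academic Press, 1967.
\bibitem{Var} A. A. Varshovi, $\alpha^\star$-cohomology and classification of translation-invariant non-commutative quantum field theories, arXiv:1210.0695.
\end{thebibliography}

\end{document}
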